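\documentclass[abstract=true]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{yhmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\newtheorem{as}[dfn]{Assumption}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\d{\,\mathrm{d}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Ex{\mathcal{E}}
\def\O{\mathcal{O}}
\def\e{\mathrm{e}}
\def\Cdim{C_{\mathrm{dim}}}
\def\Cman{C_{\mathrm{man}}}
\def\ftv{f_D^{\mathrm{TV}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dist}{\mathrm{dist}}
\setlist[enumerate]{label=(\roman*)}

\title{The Price of the Ambient Dimension for Gaussian Support Vector Machines on Data with Low Intrinsic Dimension}
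\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the sample complexity of support vector machines with Gaussian kernels depends on the ambient dimension $d$ when the data has box-counting dimension $\varrho$. For $\alpha$-smooth regression functions and $a=2\alpha/(2\alpha+\varrho)$, the known bounds give the rate $n^{-a+o(1)}$ only if $d$ is less than logarithmic in the sample size $n$. We prove that this rate is attained if and only if $d=n^{o(1)}$. More precisely, for $\log\log n\ll\log d\ll\log n$ the worst-case excess risk is $n^{-a}\exp((1+o(1))\sqrt{a^3\varrho\log n\log d})$. For $\alpha\le1$ we also find the exact exponent for every polynomially growing $d$ and for $d=\infty$. The upper bounds are achieved by hold-out validation, and the lower bounds hold for all hyperparameters simultaneously. On smooth manifolds, in contrast, we obtain the minimax rate up to a logarithmic factor for every $\alpha$, with no dependence on $d$ at all. We prove corresponding upper bounds for classification with the hinge loss.
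\end{abstract}

\section{Introduction}

A common explanation for the success of nonparametric methods on data with thousands of features is that such data has a small intrinsic dimension $\varrho$. For support vector machines (SVMs) with Gaussian kernels and for the related Gaussian process methods, this explanation has been examined in a series of papers \cite{YZ,YD,HS,TWCD,LSY}. In particular, Hamm and Steinwart \cite{HS} showed that if the inputs lie in a subset of $\R^d$ of box-counting dimension $\varrho$ and the regression function is $\alpha$-smooth, then an SVM with validated hyperparameters has excess risk at most
\begin{align}\label{eq:HS}
C_d\,n^{-a}\log^{d+1}n,\qquad a:=\frac{2\alpha}{2\alpha+\varrho}.
\end{align}
The exponent $a$ does not involve $d$. However, $n^{-a}\log^{d+1}n$ does not drop below the trivial bound before $n$ exceeds $d^d$. It has therefore remained open whether a small intrinsic dimension protects Gaussian SVMs from the curse of dimensionality in the case of interest, where $d$ is large.

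In this work we answer this question by proving matching upper and lower bounds whose constants do not depend on $d$. Let $n(\varepsilon,d)$ be the number of samples that a least-squares SVM needs in the worst case to reach an excess risk of order $\varepsilon$. If $\log\log(1/\varepsilon)\ll\log d\ll\log(1/\varepsilon)$, then for every $\alpha>0$
\begin{align}\label{eq:intro1}
n(\varepsilon,d)=\varepsilon^{-1/a}\exp\Big((1+o(1))\sqrt{\varrho\,\log(1/\varepsilon)\,\log d}\Big).
\end{align}
For $\alpha\le1$ we determine $n(\varepsilon,d)$ for all larger $d$ as well, and at the end of this scale we find
\begin{align}\label{eq:intro2}
n(\varepsilon,\infty)=\varepsilon^{-\frac1a-\frac{\varrho(\varrho+4)}{4(\varrho+2)}}\,\log^{\O(1)}(1/\varepsilon).
\end{align}
Both statements are instances of a single formula. Thus the superexponential dependence on $d$ in \eqref{eq:HS} can be replaced by a polynomial one, and Gaussian SVMs learn at a polynomial rate even in infinite dimension. Nevertheless they do pay for the ambient dimension. Once $d$ grows like any power of $n$, no choice of the hyperparameters attains the exponent $a$, although for $\alpha\le1$ plain local averaging does. This loss is caused by the roughness of the support. On sufficiently smooth manifolds we prove the rate $(\log^{\varrho+1}(n)/n)^a$ for all $\alpha>0$, uniformly in $d\le\infty$.

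The main new tool is an approximation theorem for the Gaussian reproducing kernel Hilbert space (RKHS). Convolution in the ambient space at width $\gamma$ yields approximants whose squared norm is only bounded by $\gamma^{-d}$. We instead write a Gaussian average as a quadratic form in the features of a wider Gaussian kernel, and then reduce the rank of this form. As a result, the approximation error and the statistical error are governed by the same Kolmogorov widths, which we bound by applying the Schwarz lemma on a sequence of scales.

Section \ref{sec:pre} fixes the setting. Sections \ref{sec:reg} and \ref{sec:class} state the results for regression and classification, and each ends with a discussion of earlier work. Appendix \ref{sec:app} contains the proofs.

\section{Preliminaries}\label{sec:pre}

Let $d\in\{2,3,\ldots\}\cup\{\infty\}$ and let $E$ be the Euclidean space $\R^d$, or $\ell_2$ if $d=\infty$. We use the conventions $0\cdot\infty=0$ and $1/\infty=0$. Let $\P$ be a distribution on $E\times[-1,1]$ with marginal $\P_X$ on $E$, let $X$ be the support of $\P_X$, and let $D=((x_1,y_1),\ldots,(x_n,y_n))$, $n\ge4$, be drawn from $\P^n$. The loss $L$ is either the least-squares loss $(y-t)^2$ or, for labels in $\{-1,1\}$, the hinge loss $\max\{0,1-yt\}$. We write $f^*:X\to[-1,1]$ for a Bayes decision function and
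\begin{align*}
\Ex(f):=\int L(y,f(x))-L(y,f^*(x))\d\P(x,y)
\end{align*}
for the excess risk. An $r$-net of a set is a subset that contains a point within distance $r$ of each of its elements. Our basic assumption is the following.
\begin{description}
\item[(DIM)] There are $\Cdim\ge1$ and $\varrho>0$ such that, for every $r\in(0,1]$, the set $X$ has an $r$-net with at most $\Cdim r^{-\varrho}$ elements.
\end{description}
This is the assumption of \cite{HS}, except that we use the Euclidean norm rather than the maximum norm. For fixed $d$ this only changes $\Cdim$. Some of our results also require $X$ to be smooth.
\begin{description}
\item[(MAN)] We have $\varrho\in\N$, and there are an integer $s\ge2$ and $\Cman>0$ with the following property. For each $z\in X$ there is a polynomial map $\psi_z(t)=z+\sum_{1\le|\nu|<s}c_{z,\nu}t^\nu$ from $\R^\varrho$ to $E$ with $\norm{c_{z,\nu}}\le\Cman$, such that every $x\in X$ with $\norm{x-z}\le1$ admits a $t\in\R^\varrho$ with
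\begin{align*}
\norm t\le\norm{x-z}\qquad\text{and}\qquad\norm{x-\psi_z(t)}\le\Cman\norm{x-z}^s.
\end{align*}
\end{description}

\begin{exa}\label{exa:man}
Let $X$ be contained in a compact $\varrho$-dimensional $C^s$-submanifold of $E$. Near $z$ the manifold is a graph over its tangent space, and (MAN) holds with the Taylor polynomial of this parametrization. The constant $\Cman$ depends only on $\varrho$, $s$, the radius of the balls in which the graph representations are valid, and bounds on their derivatives.
\end{exa}

Let $H_\gamma$ be the RKHS on $E$ of the kernel $k_\gamma(x,x')=\exp(-\gamma^{-2}\norm{x-x'}^2)$. The SVM with parameters $\lambda,\gamma>0$ computes
\begin{align*}
f_{D,\lambda,\gamma}:=\operatorname*{arg\,min}_{f\in H_\gamma}\ \lambda\norm f_{H_\gamma}^2+\frac1n\sum_{i=1}^nL(y_i,f(x_i))
\end{align*}
and predicts with $\wideparen f_{D,\lambda,\gamma}$, where $\wideparen t:=\max\{-1,\min\{t,1\}\}$. The training validation SVM (TV-SVM) computes these predictors from the first $\lfloor n/2\rfloor+1$ samples for all $\lambda,\gamma$ in
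\begin{align*}
\Gamma_n:=\{2^{-i}:i\in\N_0,\ i\le\log^2n\},
\end{align*}
and returns one with the smallest empirical loss on the remaining samples. We denote it by $\ftv$. Note that $\Gamma_n$ depends neither on $\P$ nor on $d$.

\section{Learning Rates for Regression}\label{sec:reg}

In this section $L$ is the least-squares loss, so that $f^*$ is the conditional mean and $\Ex(f)=\norm{f-f^*}^2_{L_2(\P_X)}$. We describe H\"older smoothness through local polynomials.
\begin{description}
\item[(SMO)] There are $\alpha>0$, $C_f>0$, and an integer $0\le m\le d$ with the following property. For each $z\in X$ there are a subspace $T_z\subset E$ of dimension at most $m$, with orthogonal projection $\Pi_z$, and a polynomial $p_z$ on $T_z$ of degree less than $\alpha$, such that $|p_z|\le C_f$ on the unit ball of $T_z$ and
\begin{align*}
|f^*(x)-p_z(\Pi_z(x-z))|\le C_f\norm{x-z}^\alpha\qquad\text{for all }x\in X\text{ with }\norm{x-z}\le1.
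\end{align*}
\end{description}

\begin{exa}
For $\alpha\le1$ the polynomials are constant. Then we may take $m=0$, and (SMO) is $\alpha$-H\"older continuity on $X$. For arbitrary $\alpha$, an $\alpha$-H\"older function on $\R^d$ satisfies (SMO) with $m=d$ by Taylor's theorem, and $C_f$ does not depend on $d$ if derivatives are measured in the operator norm. On a manifold as in Example \ref{exa:man}, a function that is $\alpha$-H\"older in the graph charts satisfies (SMO) with the tangent spaces $T_z$, so that $m=\varrho$.
\end{exa}

From now on, $C$ denotes constants that may change from line to line. They depend only on $\varrho,\Cdim,\alpha,C_f$ and, where (MAN) is assumed, on $s$ and $\Cman$. \emph{They never depend on $d$ or $m$.}

The influence of $d$ is described by the convex, piecewise linear function
\begin{align*}
\phi_d(t):=\frac2\varrho\sum_{j=0}^\infty(t-j\log d)_+,\qquad t\in\R.
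\end{align*}
Given an accuracy $\varepsilon\in(0,1/3)$, we set $\ell:=\log(1/\varepsilon)$ and define $u,w>0$ by
\begin{align}\label{eq:uw}
\phi_d(u)=\ell/2\qquad\text{and}\qquad w+\phi_d(w)=\ell+u.
\end{align}
Lemma \ref{lem:uw} shows that $w\le C\sqrt{\ell\log d}$, that $w=(1+o(1))\sqrt{\varrho\ell\log d}$ if $\log d=o(\ell)$, and that $w=\frac{\varrho(\varrho+4)}{4(\varrho+2)}\ell$ if $d=\infty$. The next two theorems are our main result. They identify $\e^w$ as the factor by which the ambient dimension increases the sample complexity. Recall that $a=2\alpha/(2\alpha+\varrho)$.

\begin{thm}\label{thm:upper}
Let $\P$ satisfy (DIM) and (SMO), and let $\varepsilon\in(0,1/3)$ satisfy $m\le\varepsilon^{-1/\alpha}$. If
\begin{align}\label{eq:nupper}
n\ge\varepsilon^{-1/a}\,\ell^{1+\varrho/2}\exp\Big(\Big(1+\frac{\varrho+1}{\log d}\Big)w\Big),
\end{align}
then for all $\tau\ge1$ we have $\Ex(\ftv)\le C\tau\varepsilon$ with probability at least $1-\e^{-\tau}$. The same is true for $\wideparen f_{D,\lambda,\gamma}$ with suitable deterministic $\lambda$ and $\gamma$.
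\end{thm}

\begin{thm}\label{thm:lower}
For all $\alpha,\varrho>0$ there is a constant $K\ge4$ with the following property. Let $\varepsilon\le1/K$, $\ell^K\le d\le\infty$, and
\begin{align}\label{eq:nlower}
K\le n\le\varepsilon^{-1/a}\exp\Big(\Big(1-\frac{K\log\ell}{\min\{\log d,\ell\}}\Big)w\Big).
\end{align}
Then there is a distribution $\P$ that satisfies (DIM) with $\Cdim=3^{\varrho+1}$ and (SMO) with $C_f=2$ and $m=0$, such that with probability at least $3/4$
\begin{align*}
\inf_{\lambda>0,\ \gamma>0}\Ex(\wideparen f_{D,\lambda,\gamma})\ge\frac\varepsilon{64}.
\end{align*}
\end{thm}

The infimum is taken after the sample is drawn, so Theorem \ref{thm:lower} applies to every method of selecting the hyperparameters. To translate the two theorems into learning rates, fix $\alpha$, $\varrho$, $\Cdim\ge3^{\varrho+1}$ and $C_f\ge2$. Let $\varepsilon^*(n,d)$ be the supremum of the median of $\Ex(\ftv)$ over all $\P$ that satisfy (DIM) and (SMO) with these constants and some $m$.

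\begin{cor}\label{cor:rates}
Let $n\to\infty$, where $d$ may depend on $n$.
\begin{enumerate}
\item If $\log\log n=o(\log d)$ and $\log d=o(\log n)$, then
\begin{align*}
\varepsilon^*(n,d)=n^{-a}\exp\Big((1+o(1))\sqrt{a^3\varrho\log n\log d}\Big).
\end{align*}
\item There is a nonincreasing function $a(\cdot):(0,\infty]\to(0,a)$, given by \eqref{eq:akappa}, such that $\varepsilon^*(n,d)=n^{-a(\kappa)}\log^{\O(1)}n$ whenever $\alpha\le1$ and $\kappa:=\log d/\log n$ is bounded away from $0$. For $n\le d\le\infty$ we have
\begin{align*}
\frac1{a(\kappa)}=1+\frac\varrho{2\alpha}+\frac{\varrho(\varrho+4)}{4(\varrho+2)}.
\end{align*}
\item For every $\alpha>0$ we have $\varepsilon^*(n,d)\le n^{-a+o(1)}$ if and only if $d=n^{o(1)}$.
\end{enumerate}
All three statements remain true if $\Ex(\ftv)$ is replaced by $\inf_{\lambda,\gamma}\Ex(\wideparen f_{D,\lambda,\gamma})$.
\end{cor}

For example, for Lipschitz functions and $\varrho=2$ the exponent is $1/2$ as long as $d=n^{o(1)}$, and it decreases to $4/11$ for $d\ge n$. Our next result shows that no such loss occurs on smooth manifolds.

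\begin{thm}\label{thm:manifold}
Let $\P$ satisfy (DIM), (SMO) with $m\le\varrho$, and (MAN) with $s\ge\alpha+1$. Then for all $d\le\infty$, $n\ge4$, and $\tau\ge1$ we have, with probability at least $1-\e^{-\tau}$,
\begin{align*}
\Ex(\ftv)\le C\tau\Big(\frac{\log^{\varrho+1}n}n\Big)^{\frac{2\alpha}{2\alpha+\varrho}}.
\end{align*}
\end{thm}

By \cite{Stone}, this rate cannot be improved by more than the logarithmic factor even on a flat cube. No density of $\P_X$ is required.

\begin{rmk}
If $m>\varepsilon^{-1/\alpha}$, we can apply Theorem \ref{thm:upper} with the smaller accuracy $m^{-\alpha}$. Since $w\le C\sqrt{\ell\log d}$, it follows for all $\alpha>0$ and $c>0$ that $C'\varepsilon^{-1/a-c}d^{C'}$ samples suffice, where $C'$ also depends on $c$. We do not claim sharpness in the range $m>\varepsilon^{-1/\alpha}$, which only matters for $\alpha>1$, nor when $d$ is bounded by a power of $\log n$. Indeed, for fixed $d$ and $n\to\infty$ the bound \eqref{eq:HS} is eventually smaller than that of Theorem \ref{thm:upper}.
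\end{rmk}

\begin{rmk}
The equations \eqref{eq:uw} can be read as follows. Smoothness forces $\gamma\approx\varepsilon^{1/(2\alpha)}$. On a rough set, even a constant function may need squared norm $\gamma^{-\varrho}\e^u$ to be approximated within $\sqrt\varepsilon$, which forces $\lambda\lesssim\varepsilon\gamma^\varrho\e^{-u}$. With so little regularization the SVM fits the noise in $\gamma^{-\varrho}\e^w$ directions.
\end{rmk}

We now relate these results to the literature.
\begin{description}
\item[SVMs.] The closest earlier result is \eqref{eq:HS}. It is proved in \cite{HS} under a Besov-type condition that covers the H\"older classes. The dependence on $d$ of covering numbers of Gaussian RKHSs was studied in \cite{SF}, where the constant in a polynomial entropy bound is reduced to $\exp(\O(d\log\log d/\log d))$. Kolmogorov widths are used in \cite{Tak} to bound the statistical error over the unit ball of a fixed RKHS.
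\item[Manifolds and Gaussian processes.] Rates with a logarithmic factor governed by $\varrho$ were obtained for a fixed submanifold of $\R^d$ in \cite{YD} for $\alpha\le2$, and in \cite{HS}. Intrinsic smoothness of every order is treated in \cite{TWCD}, where the power of the logarithm depends on $d$, and the approximation result is extended to Besov spaces in \cite{LSY}. The constants in these works may depend on $d$ and on the embedded manifold. Theorem \ref{thm:manifold} is uniform in $d$ and uses finitely many derivatives of the embedding.
\item[High and infinite dimension.] Gaussian kernels on compact subsets of $\ell_2$ are universal \cite{CS}, which gives no rate. Limitations of rotation invariant kernels for $d=n^\kappa$ are known for designs of high intrinsic dimension, see \cite{EK,DWY}. In Theorem \ref{thm:lower} the intrinsic dimension is fixed.
\item[Local averaging.] For $\alpha\le1$, averaging the labels in the ball $B(x,h)$ has expected excess risk at most $C(h^{2\alpha}+n^{-1}\int\P_X(B(x,h))^{-1}\d\P_X(x))$, see the proof of \cite[Theorem 5.2]{GKKW}. The integral is at most the size of an $h/2$-net, which gives the rate $n^{-a}$ uniformly in $d$. The loss in Corollary \ref{cor:rates} is thus a property of the Gaussian SVM and not of the learning problem.
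\end{description}

\section{Learning Rates for Classification}\label{sec:class}

Now let the labels lie in $\{-1,1\}$ and let $L$ be the hinge loss. Fix a version $\eta:X\to[0,1]$ of $\P(y=1\mid x)$, so that $f^*=\operatorname{sign}(2\eta-1)$. If $\eta(x)\ne1/2$, let $\Delta(x)$ be the distance from $x$ to the subset of $X$ on which $2\eta-1$ has the opposite sign. Otherwise set $\Delta(x):=0$. We use the same two noise conditions as \cite{HS}, namely the Tsybakov condition and a margin-noise condition going back to \cite{SS}.

\begin{as}\label{as:noise}
There are $q\in[0,\infty)$ and $\beta,C_*,C_{**}>0$ such that for all $t>0$
\begin{align*}
\P_X(|2\eta-1|<t)\le(C_*t)^q\qquad\text{and}\qquad\int_{\{\Delta<t\}}|2\eta-1|\d\P_X\le C_{**}t^\beta.
\end{align*}
\end{as}

In this section $C$ depends on $q,\beta,C_*,C_{**}$ in place of $\alpha$ and $C_f$. By \cite[Theorem 2.31]{SC}, the following bounds also hold for the excess classification risk.

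\begin{thm}\label{thm:class}
Let $\P$ satisfy (DIM) and Assumption \ref{as:noise}, and set $b(r):=\frac{\beta(q+1)}{\beta(q+2)+r(q+1)}$. For all $n\ge4$ and $\tau\ge1$ we have $\Ex(\ftv)\le C\tau\varepsilon_n$ with probability at least $1-\e^{-\tau}$ in each of the following cases:
\begin{enumerate}
\item $d<\infty$ and $\varepsilon_n=n^{-b(\varrho)}\exp(C\sqrt{\log n\log d})$.
\item $d\le\infty$ and $\varepsilon_n=n^{-b(\varrho+\varrho\beta/2)}\log^{1+\varrho/2}n$.
\item $d\le\infty$, (MAN) holds with $s>1+\beta/2$, and $\varepsilon_n=(\log^{\varrho+1}(n)/n)^{b(\varrho)}$.
\end{enumerate}
\end{thm}

We do not prove lower bounds for the hinge loss. The earlier results closest to Theorem \ref{thm:class} are the following.
\begin{description}
\item[SVMs on $\R^d$.] Under the same assumptions, \cite{HS} obtains $C_d\,n^{-b(\varrho)}\log^{d+1}n$, with $\log^{\varrho+1}n$ on $C^\infty$-manifolds. Part (i) retains this exponent for all $d=n^{o(1)}$, and part (iii) retains it for all $d$.
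\item[SVMs on Hilbert spaces.] In \cite{Fie}, rates up to $n^{-1/2}$ are derived for distributional inputs under a variant of the geometric noise condition that is adapted to the Hilbert space setting. Parts (ii) and (iii) assume (DIM), but use the ordinary noise conditions and allow exponents arbitrarily close to $1$.
\end{description}

\appendix
\section{Proofs and Auxiliary Results}\label{sec:app}

Section \ref{sec:width} bounds the widths of $X$ in feature space. Sections \ref{sec:approx} and \ref{sec:oracle} show that these widths control the approximation error and the statistical error. The results of the main text are proved in Sections \ref{sec:proofreg} and \ref{sec:proofclass}.

\subsection{Width Estimates}\label{sec:width}

\begin{dfn}
For $\gamma,\delta>0$ let $W(\gamma,\delta)$ be the smallest dimension of a subspace $U\subset H_\gamma$ with $\dist(k_\gamma(\cdot,x),U)^2\le\delta$ for all $x\in X$.
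\end{dfn}

By duality, $W(\gamma,\delta)\le N$ if there are $N$ continuous linear functionals on $H_\gamma$ such that every $f$ of norm one in their common kernel satisfies $|f|^2\le\delta$ on $X$. We need three standard facts about a function $f\in H_\gamma$ of norm one.

First, $f$ is Lipschitz continuous with constant $\sqrt2/\gamma$, since $\norm{k_\gamma(\cdot,x)-k_\gamma(\cdot,z)}^2_{H_\gamma}\le2\norm{x-z}^2/\gamma^2$. Second, on a finite-dimensional subspace $V\subset E$ we can write $f(x)=\E\,g(\omega)\e^{i\langle\omega,x\rangle}$ with $\omega\sim N(0,2\gamma^{-2}I_V)$ and $\E|g(\omega)|^2\le1$. Hence $f|_V$ has an entire extension, and the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:entire}
|f(x+iy)|\le\exp(2\norm y^2/\gamma^2),\qquad x,y\in V.
\end{align}
In particular, derivatives at a point are continuous functionals. Third, suppose that an entire function is bounded by $M$ on the complex Euclidean ball of radius $R$ around $z$, and that its derivatives of order less than $k$ vanish at $z$. By the Schwarz lemma on complex lines, it is then bounded by $M(r/R)^k$ on the ball of radius $r\le R$ around $z$.

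\begin{prop}\label{prop:width}
Assume (DIM). Then for all $\gamma\in(0,1]$ and $t>0$ we have
\begin{align*}
W\big(\gamma,\e^{4-\phi_d(t)}\big)\le2^{\varrho+1}\Cdim\,\gamma^{-\varrho}\exp\Big(\Big(1+\frac{\varrho+1}{\log d}\Big)t\Big).
\end{align*}
\end{prop}

Taylor truncation on a single scale is the classical route to such bounds \cite{Kuehn,SF}, and for $d=\infty$ the argument is that of \cite[Theorem 1]{Tak}. The sharp function $\phi_d$ comes from using many scales at once.

\begin{proof}
If $d=\infty$, we take the point evaluations on a $\gamma\e^{-t/\varrho}$-net. By Lipschitz continuity, a function of norm one that vanishes on this net satisfies $|f|^2\le2\e^{-2t/\varrho}=2\e^{-\phi_\infty(t)}$ on $X$.

Now let $d<\infty$. Set $k:=\lceil t/\log d\rceil$ and, for $0\le j\le k$,
\begin{align*}
t_j:=(t-j\log d)_+/\varrho,\qquad r_j:=2^{j-k}\gamma\e^{-t_j}.
\end{align*}
For each $j<k$ we choose an $r_j$-net of $X$ and take all partial derivatives of order at most $j$ at its points. Since $\binom{d+j}j\le(2d)^j$, the number of these functionals is at most
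\begin{align*}
\sum_{j<k}\Cdim\gamma^{-\varrho}2^{\varrho(k-j)}\e^td^{-j}(2d)^j\le2^{(\varrho+1)k}\Cdim\gamma^{-\varrho}\e^t,
\end{align*}
which does not exceed the asserted bound.

Let $f$ have norm one and lie in their kernel. Let $M_j$ be the supremum of $|f|$ over the points of $\mathbb C^d$ within distance $r_j$ of $X$. As $r_k=\gamma$, \eqref{eq:entire} gives $M_k\le\e^2$. For $j<k$, a point within distance $r_j$ of $X$ is within distance $2r_j\le r_{j+1}$ of the $j$-th net. The Schwarz lemma therefore yields
\begin{align*}
M_j\le(2r_j/r_{j+1})^{j+1}M_{j+1}=\e^{-(j+1)(t_j-t_{j+1})}M_{j+1}.
\end{align*}
Since $t_k=0$, we have $\sum_{j<k}(j+1)(t_j-t_{j+1})=\sum_{j<k}t_j=\phi_d(t)/2$. Hence $M_0^2\le\e^{4-\phi_d(t)}$.
\end{proof}

The next estimate is a dimension-free relative of the bounds for manifolds in \cite{YD,ABRN}.

\begin{prop}\label{prop:widthman}
Assume (DIM) and (MAN). Then for $0<\gamma\le h\le1$ we have
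\begin{align*}
W\big(\gamma,Ch^{2s}\gamma^{-2}\big)\le Ch^{-\varrho}\big(h^2\gamma^{-2}+\log(1/h)\big)^\varrho.
\end{align*}
\end{prop}

\begin{proof}
Let $Z$ be an $h$-net as in (DIM) and let $f$ have norm one. Each $\psi_z$ takes values in a finite-dimensional subspace. By \eqref{eq:entire}, $f\circ\psi_z$ is therefore entire on $\mathbb C^\varrho$ and bounded by $\exp(C_1h^2/\gamma^2)$ on the ball of radius $\e h$, where $C_1$ depends only on $\varrho$, $s$, and $\Cman$. Set $k:=\lceil C_1h^2/\gamma^2+s\log(1/h)\rceil$. As functionals we take the derivatives of order less than $k$ of $f\circ\psi_z$ at $0$, for all $z\in Z$. There are at most $|Z|k^\varrho$ of them. If they vanish, then $|f(\psi_z(t))|\le h^s$ for $\norm t\le h$ by the Schwarz lemma. Each $x\in X$ is within distance $\Cman h^s$ of such a point $\psi_z(t)$, so $|f(x)|\le h^s+\sqrt2\Cman h^s/\gamma$.
\end{proof}

\subsection{Dimension-Free Approximation}\label{sec:approx}

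In this section $V\subset E$ is a finite-dimensional subspace with orthogonal projection $\Pi$, and $G,G'$ are independent with distribution $N(0,\frac{\gamma^2}2I_V)$. The following lemma is the central step. It views a Gaussian average as the covariant symbol of an operator in the sense of Berezin \cite{Ber}. Quadratic forms in kernel features have also been used to model nonnegative functions \cite{MBR}.

\begin{lem}\label{lem:compress}
Let $F:V\times V\to[-B,B]$ be measurable and set $\bar F(x):=\E F(\Pi x+G,\Pi x+G')$. For every $\delta>0$ there is an $f_0\in H_\gamma$ with
\begin{align*}
\sup_{x\in X}|f_0(x)-\bar F(x)|\le B\delta\qquad\text{and}\qquad\norm{f_0}_{H_\gamma}^2\le2B^2\,W(\sqrt2\gamma,\delta).
\end{align*}
\end{lem}

\begin{proof}
Let $\varphi_x\in L_2(V\times V)$ be the square root of the density of $(\Pi x+G,\Pi x+G')$. Completing the square gives $\langle\varphi_x,\varphi_{x'}\rangle=\exp(-\norm{\Pi(x-x')}^2/(2\gamma^2))$. Hence
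\begin{align*}
\Phi(x):=\varphi_x\otimes k_{\sqrt2\gamma}(\cdot,x-\Pi x)\in L_2(V\times V)\otimes H_{\sqrt2\gamma}
\end{align*}
is a feature map of $k_{\sqrt2\gamma}$ on $E$. Let $A$ be multiplication by $F$ in the first tensor factor. Then $\norm A\le B$ and $\bar F(x)=\langle A\Phi(x),\Phi(x)\rangle$.

The map $k_{\sqrt2\gamma}(\cdot,x)\mapsto\Phi(x)$ extends to a linear isometry. So there is an orthogonal projection $P$ of rank $W(\sqrt2\gamma,\delta)$ such that $Q:=I-P$ satisfies $\norm{Q\Phi(x)}^2\le\delta$ on $X$. Define
\begin{align*}
A_0:=A-QAQ=PA+QAP,\qquad f_0(x):=\langle A_0\Phi(x),\Phi(x)\rangle.
\end{align*}
On $X$ we have $|\bar F(x)-f_0(x)|=|\langle AQ\Phi(x),Q\Phi(x)\rangle|\le B\delta$. Moreover, the rank one operators $\Phi(x)\otimes\Phi(x)$ form a feature map of $k_{\sqrt2\gamma}^2=k_\gamma$ with values in the Hilbert--Schmidt operators. Thus $f_0\in H_\gamma$ by \cite[Theorem 4.21]{SC}, and
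\begin{align*}
\norm{f_0}_{H_\gamma}^2\le\norm{A_0}_{\mathrm{HS}}^2=\norm{PA}_{\mathrm{HS}}^2+\norm{QAP}_{\mathrm{HS}}^2\le2B^2\operatorname{rank}P.
\end{align*}
\end{proof}

Although $\norm G$ may be large, a point of $X$ can still be located after $G$ has been added to it, because only few directions matter. A similar observation is used for diffusion models in \cite{ADR}.

\begin{lem}\label{lem:decode}
Let $Z\subset V$ be finite and let $\pi:V\to Z$ be a measurable nearest point map. If $x\in E$ satisfies $\dist(x,Z)\le h$, then $\norm{\pi(\Pi x+G)-x}>3h$ has probability at most $|Z|\exp(-h^2/\gamma^2)$.
\end{lem}

\begin{proof}
Let $z_0,z\in Z$ satisfy $r_0:=\norm{x-z_0}\le h$ and $r:=\norm{x-z}>3h$. If $\pi(\Pi x+G)=z$, then
\begin{align*}
2\langle G,z-z_0\rangle\ge r^2-r_0^2\ge2h(r+r_0)\ge2h\norm{z-z_0}.
\end{align*}
This event has probability at most $\exp(-h^2/\gamma^2)$. Now sum over $z$.
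\end{proof}

For $h\in(0,1/3]$ let $\gamma_\alpha(h)$ be the largest number $\gamma=2^{-i}$, $i\in\N$, that satisfies
\begin{align}\label{eq:gamma}
h^2/\gamma^2\ge2+(\alpha+\varrho)\log(1/h).
\end{align}

\begin{prop}\label{prop:approx}
Assume (DIM) and (SMO). Let $h\le1/3$, $mh^2\le1$, and $\gamma=\gamma_\alpha(h)$. For every $\delta>0$ there is an $f_0\in H_\gamma$ with $\sup_X|f_0-f^*|\le C(h^\alpha+\delta)$ and $\norm{f_0}^2_{H_\gamma}\le CW(\sqrt2\gamma,\delta)$.
\end{prop}

\begin{proof}
Let $Z$ be an $h$-net as in (DIM), and let $V$ be spanned by $Z$ and the spaces $T_z$, $z\in Z$. The vector $G_z:=\Pi_zG'$ satisfies $\E\norm{G_z}^2\le m\gamma^2/2\le1$. By Gaussian concentration, $\norm{G_z}>1+r$ has probability at most $\exp(-r^2/\gamma^2)$. In particular, its moments are bounded independently of $m$.

We first undo the smoothing on polynomials, using a signed combination as in \cite{ES}. Let $k:=\lceil\alpha\rceil$ and define, for $t\in T_z$,
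\begin{align*}
q_z(t):=\sum_{j=1}^k(-1)^{j-1}\binom kj\,\E\,p_z\big(t+\sqrt{j^2-1}\,G_z\big).
\end{align*}
The $k$-th differences of $p_z$ vanish, and therefore
\begin{align*}
\E\,q_z(t+G_z)=\sum_{j=1}^k(-1)^{j-1}\binom kj\,\E\,p_z(t+jG_z)=p_z(t).
\end{align*}
Restricting $p_z$ to lines through the origin shows $|p_z(t)|\le C(1+\norm t)^k$, so $q_z$ satisfies a bound of the same form. Hence $\tilde q_z(t):=q_z(t)\mathbf 1_{\{\norm t\le3\}}$ is bounded by $C$. For $\norm t\le1$ the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:trunc}
|\E\,\tilde q_z(t+G_z)-p_z(t)|\le C\,\E\big[(2+\norm{G_z})^k\mathbf 1_{\{\norm{G_z}>2\}}\big]\le C\e^{-1/(2\gamma^2)}\le Ch^\alpha.
\end{align}

Now set $F(v,v'):=\tilde q_z(\Pi_z(v'-z))$ with $z=\pi(v)$. By independence,
\begin{align*}
\bar F(x)=\sum_{z\in Z}\Pr\big(\pi(\Pi x+G)=z\big)\ \E\,\tilde q_z\big(\Pi_z(x-z)+G_z\big).
\end{align*}
Let $x\in X$. If $\norm{x-z}\le3h$, the last expectation differs from $f^*(x)$ by at most $Ch^\alpha$, by \eqref{eq:trunc} and (SMO). By Lemma \ref{lem:decode} and \eqref{eq:gamma}, the remaining $z$ have total probability at most $\Cdim h^\alpha$. Thus $|\bar F-f^*|\le Ch^\alpha$ on $X$, and Lemma \ref{lem:compress} completes the proof.
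\end{proof}

\subsection{A General Oracle Inequality}\label{sec:oracle}

For both losses, $t\mapsto L(y,\wideparen t)$ is $4$-Lipschitz and takes values in $[0,4]$. Moreover, $L(y,\wideparen t)\le L(y,t)$ and $L(y,0)\le1$. We write $h_f(x,y):=L(y,\wideparen f(x))-L(y,f^*(x))$ and use the variance bound
\begin{align}\label{eq:variance}
\E h_f^2\le V_0\,(\E h_f)^\vartheta\qquad\text{for all measurable }f.
\end{align}
For the least-squares loss it holds with $V_0=16$ and $\vartheta=1$ \cite[Example 7.3]{SC}. For the hinge loss, Assumption \ref{as:noise} implies it with $V_0=6C_*^{q/(q+1)}$ and $\vartheta=q/(q+1)$ \cite[Theorem 8.24]{SC}. The next theorem adapts the localization argument of \cite[Chapter 7]{SC} to widths.

\begin{thm}\label{thm:oracle}
Assume \eqref{eq:variance} with $\vartheta\in[0,1]$. Let $\lambda\in(0,1]$, $\gamma,\delta>0$, $W\ge\max\{1,W(\gamma,\delta)\}$, and $\tau\ge1$. Let $f_0\in H_\gamma$ satisfy $|f_0|\le B_0$ on $X$. Then with probability at least $1-\e^{-\tau}$
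\begin{align*}
\Ex(\wideparen f_{D,\lambda,\gamma})\le C\Big(\lambda\norm{f_0}^2_{H_\gamma}+\Ex(f_0)+\frac\delta{\lambda n}+\Big(\frac{W\log(n/\lambda)+\tau}n\Big)^{\frac1{2-\vartheta}}\Big),
\end{align*}
where $C$ depends only on $V_0$ and $B_0$. If $\lambda,\gamma\in\Gamma_n$, the same bound holds for $\Ex(\ftv)$.
\end{thm}

\begin{proof}
Let $\omega$ be the sum of the last two terms in the bracket. We may assume $\omega\le1$. Write $\E_D$ for the empirical mean and $\norm\cdot$ for the norm of $H_\gamma$. Let $U$ be a subspace attaining $W(\gamma,\delta)$, and let $\mathcal U$ be a $1/n$-net of its ball of radius $\lambda^{-1/2}$ with $|\mathcal U|\le(3n/\sqrt\lambda)^W$. For $v\in\mathcal U$ and $r\in\{2^i/n:i\in\N_0\}\cap(0,10]$ define
\begin{align*}
\mathcal G_{v,r}:=\{g\in U^\perp:\lambda\norm g^2+\E h_{v+g}\le r\},\qquad S_{v,r}:=\sup_{g\in\mathcal G_{v,r}}(\E-\E_D)h_{v+g},
\end{align*}
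where empty classes are omitted. The projection of $k_\gamma(\cdot,x)$, $x\in X$, onto $U^\perp$ has squared norm at most $\delta$. With Rademacher variables $\epsilon_i$, symmetrization and contraction \cite[Chapters 4 and 6]{LT} thus give
\begin{align*}
\E S_{v,r}\le8\,\E\sup_{g\in U^\perp,\ \lambda\norm g^2\le r}\ \frac1n\sum_{i=1}^n\epsilon_ig(x_i)\le8\sqrt{\frac{r\delta}{\lambda n}}.
\end{align*}
The centered functions are bounded by $8$ and have variance at most $V_0r^\vartheta$. Talagrand's inequality in the form of \cite[Theorem 2.3]{Bou} shows that
\begin{align*}
S_{v,r}\le2\E S_{v,r}+\sqrt{2V_0r^\vartheta t/n}+11t/n
\end{align*}
with probability at least $1-\e^{-t}$. We take $t=C(W\log(n/\lambda)+\tau)$ and apply a union bound and Young's inequality. With probability at least $1-\e^{-\tau}/2$ we obtain
\begin{align}\label{eq:uniform}
S_{v,r}\le r/4+C\omega\qquad\text{for all }v\text{ and }r.
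\end{align}

The SVM solution $f:=f_{D,\lambda,\gamma}$ satisfies $\lambda\norm f^2\le1$. Let $g$ be its projection onto $U^\perp$, and choose $v\in\mathcal U$ with $\norm{f-v-g}\le1/n$. Then $|h_f-h_{v+g}|\le4/n$. Set $r_0:=\lambda\norm g^2+\E h_{v+g}\le5$ and choose $r$ in the grid with $r_0\le r\le2r_0+1/n$. Now \eqref{eq:uniform} yields $r_0\le\lambda\norm g^2+\E_Dh_{v+g}+r_0/2+C\omega$. With $\zeta(x,y):=L(y,f_0(x))-L(y,f^*(x))$, the minimality of $f$ gives
\begin{align*}
\Ex(\wideparen f)\le2(\lambda\norm f^2+\E_Dh_f)+C\omega\le2(\lambda\norm{f_0}^2+\E_D\zeta)+C\omega.
\end{align*}
The function $\zeta-h_{f_0}$ takes values in $[0,(1+B_0)^2]$, and both it and $h_{f_0}$ have mean at most $\Ex(f_0)$. Hence $\E\zeta^2\le C\Ex(f_0)^\vartheta$. By Bernstein's inequality, $\E_D\zeta\le2\Ex(f_0)+C\omega$ with probability at least $1-\e^{-\tau}/2$. This proves the first assertion.

For the second, we apply the first to the training half and condition on that half. By \cite[Theorem 7.2]{SC}, with probability at least $1-\e^{-\tau}$, the empirical risk minimizer among $M$ clipped functions on $n'$ independent samples has excess risk at most six times the smallest one plus $C((\tau+\log(1+M))/n')^{1/(2-\vartheta)}$. Here $n'\ge n/4$ and $M\le|\Gamma_n|^2$, so this term is at most $C\omega$. Replacing $\tau$ by $\tau+1$ in both steps finishes the proof.
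\end{proof}

\subsection{Proofs Related to Section \ref{sec:reg}}\label{sec:proofreg}

\begin{lem}\label{lem:uw}
The solutions of \eqref{eq:uw} satisfy
\begin{align*}
\min\{\log d,\varrho\ell/4\}\le u\le w\le C\min\{\ell,\sqrt{\ell\log d}\}\qquad\text{and}\qquad\phi_d(w)\le C\ell,
\end{align*}
where $C$ depends only on $\varrho$. If $\log d=o(\ell)$, then $w=(1+o(1))\sqrt{\varrho\ell\log d}$. If $w\le\log d$, then $w=\frac{\varrho(\varrho+4)}{4(\varrho+2)}\ell$.
\end{lem}

\begin{proof}
For $t\ge0$ we have $\phi_d(t)\ge2t/\varrho$, with equality if $t\le\log d$. This gives the lower bound on $u$, the last assertion, and $u\le\varrho\ell/4$. In particular, $w+\phi_d(w)\le C\ell$. Since $u+\phi_d(u)<\ell+u$, we also have $u\le w$. Comparing the sum defining $\phi_d$ with an integral gives
\begin{align}\label{eq:phi}
\frac{t^2}{\varrho\log d}\le\phi_d(t)\le\frac{t^2}{\varrho\log d}+\frac{2t}\varrho,
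\end{align}
so $w\le C\sqrt{\ell\log d}$. If $\log d=o(\ell)$, then $u,w=o(\ell)$ and hence $\phi_d(w)=(1+o(1))\ell$. Another application of \eqref{eq:phi} gives the asymptotics.
\end{proof}

Excess risks of clipped functions are at most $4$. In the proofs of upper bounds we may therefore assume that $\varepsilon$ is small, or that $n$ is large.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Set $h:=\varepsilon^{1/(2\alpha)}$ and $\gamma:=\gamma_\alpha(h)$, so that $mh^2\le1$ and $\gamma^{-\varrho}\le C\varepsilon^{-\varrho/(2\alpha)}\ell^{\varrho/2}$. For $t\in\{u,w\}$ write $N_t:=\gamma^{-\varrho}\e^t\exp((\varrho+1)w/\log d)$. By \eqref{eq:uw} and Proposition \ref{prop:width},
\begin{align*}
W(\sqrt2\gamma,\e^4\sqrt\varepsilon)\le CN_u\qquad\text{and}\qquad W(\gamma,\delta)\le CN_w\quad\text{for }\delta:=\e^4\varepsilon\e^{w-u}.
\end{align*}
Proposition \ref{prop:approx} provides an $f_0$ with $\sup_X|f_0-f^*|\le C\sqrt\varepsilon$ and $\norm{f_0}^2_{H_\gamma}\le CN_u$. Let $\lambda$ be the largest power of $2$ not exceeding $\varepsilon/N_u$. Then $\lambda\norm{f_0}^2_{H_\gamma}+\Ex(f_0)\le C\varepsilon$ and $\delta/\lambda\le CN_w$. Moreover, $\log(1/\lambda)$ and $\log(1/\gamma)$ are at most $C\ell\le C\log n$, so $\lambda,\gamma\in\Gamma_n$. Theorem \ref{thm:oracle} now bounds the excess risk by
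\begin{align*}
C\tau\big(\varepsilon+N_w\log(n)/n\big).
\end{align*}
Let $n_1$ be the right-hand side of \eqref{eq:nupper}. We have $\log n_1\le C\ell$ and $N_w\ell\le C\varepsilon n_1$. Since $\log(n)/n\le\log(n_1)/n_1$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The distribution has three parts. One carries pure noise, one an oscillating signal, and one a constant signal. We show that any $\lambda$ and $\gamma$ that reproduce both signals also fit the noise.

Write $\xi:=\log\ell/\min\{\log d,\ell\}$ and $\theta:=K_0\xi$. Constants in $\O(\cdot)$ depend only on $\alpha$ and $\varrho$. We first choose $K_0$ large, then $\ell_0$ and $K_1$ large, and prove the assertion for $\ell\ge\ell_0$, $d\ge\ell^{K_1}$, and
\begin{align}\label{eq:nexact}
n=\varepsilon^{-1/a}\e^{(1-2\theta)w}.
\end{align}
The choice of $\ell_0$ and $K_1$ makes $\theta$ as small as we wish. This special case suffices. Indeed, the right-hand side of \eqref{eq:nexact} is continuous in $\ell$, and at $\ell_0$ it is bounded uniformly in $d$. So if $K$ is large, every $n$ satisfying \eqref{eq:nlower} satisfies \eqref{eq:nexact} for some accuracy in $[\varepsilon,\e^{-\ell_0}]$.

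\medskip\noindent\emph{Step 1: Construction.}
Let $k\ge1$ be the number of $j\in\N_0$ with $j\log d<u$, and set
\begin{align*}
p:=\lceil\ell^2\rceil,\qquad\Theta:=p+2+2^k,\qquad A:=\Theta\sqrt\varepsilon,\qquad h:=(2A)^{1/\alpha},\qquad R:=ph.
\end{align*}
Further set $u':=(1-\theta)u$, $w':=(1-\theta)w$, $d':=d^{1-\theta}$, and $\phi:=\phi_{d'}$. Then $\phi(u')=(1-\theta)\phi_d(u)$ and $\phi(w')=(1-\theta)\phi_d(w)$. Lemma \ref{lem:uw} gives $\log\Theta=\O(\log\ell+u/\log d)=\O(\xi w)$ and $w=\O(\ell)$. By the choice of the constants we thus have $\Theta\le\varepsilon^{-1/20}$, $R\le\varepsilon^{1/(4\alpha)}$, and $\e^{-\theta w}\le R^{-\varrho}\varepsilon^{\varrho/(2\alpha)}\le1$. With \eqref{eq:nexact}, the last estimate yields
\begin{align}\label{eq:size}
n\varepsilon\le R^{-\varrho}\e^{w'}\le n\varepsilon\e^{\theta w}\le n\sqrt\varepsilon.
\end{align}

For $t\in\{u',w'\}$ define the radii $r_j:=R\exp(-(t-j\log d')/\varrho)$, $j\in\N_0$. Let $J$ be the number of $j$ with $r_j<1$, and set $b_j:=\lfloor\min\{d',r_j^{-\varrho}\}\rfloor$ for $j<J$. We have $J=\O(\xi\ell)$, so $J\le\ell\le d'/2$. Without rounding, $b_j\cdots b_{J-1}$ would equal $r_j^{-\varrho}$. Hence
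\begin{align}\label{eq:prod}
r_j^{-\varrho}/4\le b_j\cdots b_{J-1}\le r_j^{-\varrho}.
\end{align}
The definition of $\phi$ also gives
\begin{align}\label{eq:prodphi}
\prod_{j<J}\min\{1,r_j^2/\gamma^2\}=\e^{-\phi(t-t_0)}\qquad\text{for }\gamma=R\e^{-t_0/\varrho},\ t_0\ge0.
\end{align}
From now on $r_j,b_j,J$ refer to $t=u'$, and $\tilde r_j,\tilde b_j,\tilde J$ refer to $t=w'$. Note that $r_j<R$ exactly for $j<k$. For these $j$ the number $b_j$ is large, so $m_j:=\lfloor b_j/3\rfloor\ge b_j/4$. With standard basis vectors $e_i$, define
\begin{align*}
S:=\prod_{j<\tilde J}\{\tilde r_je_1,\ldots,\tilde r_je_{\tilde b_j}\},\qquad F:=\prod_{j<J}F_j,\qquad
F_j:=\begin{cases}\{0,\pm r_je_1,\ldots,\pm r_je_{m_j}\},&j<k,\\\{r_je_1,\ldots,r_je_{b_j}\},&j\ge k,\end{cases}
\end{align*}
where every factor has its own block of coordinates. By \eqref{eq:size} and \eqref{eq:prod}, $N:=|S|$ satisfies $n\varepsilon/4\le N\le n\sqrt\varepsilon$, and $|F|\le n\sqrt\varepsilon$. Let $X$ be the union of
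\begin{gather*}
X_0:=\{(0,0,x,0):x\in S\},\qquad X_1:=\{z_i:=(1,ih,0,0):0\le i\le p\},\\
X_2:=\{(2,0,0,x):x\in F\}.
\end{gather*}
For $d<\infty$ this uses at most $2+2\ell d'\le d$ coordinates, since $d^\theta\ge\ell^{K_0}$.

Consider the group of isometries generated by the coordinate permutations within each block and the sign changes in the blocks of $F_0,\ldots,F_{k-1}$. It has $\Theta$ orbits on $X$, namely $X_0$, the $p+1$ points of $X_1$, and $2^k$ subsets of $X_2$. Let $\mu=\P_X$ distribute mass $1/\Theta$ uniformly over each orbit. The labels are $y=2A(-1)^i$ at $z_i$ and $y=1/2$ on $X_2$. On $X_0$ they are $\pm\sigma$ with equal probability, where $\sigma^2:=n\varepsilon/(16N)\le1/4$.

We have $|f^*|\le1/2$ and $|f^*(x)-f^*(z)|\le2\norm{x-z}^\alpha$ on $X$, which is (SMO) with $m=0$. To check (DIM), let $r\in(0,1]$ and let $j$ be the number of $i<J$ with $3r_i\le r$. Since $r_i\le r_{i+1}/2$, two points of $F$ that agree in all factors $i\ge j$ have distance at most $2(\sum_{i<j}r_i^2)^{1/2}\le r$. By \eqref{eq:prod}, $F$ thus has an $r$-net with at most $(3/r)^\varrho$ points, and the same argument applies to $S$. For $X_1$, one point suffices if $r\ge R$, and otherwise $p+1\le R^{-\varrho}\le r^{-\varrho}$. Hence (DIM) holds with $\Cdim=3^{\varrho+1}$.

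\medskip\noindent\emph{Step 2: A small bias forces a small $\lambda$.}
Fix $\lambda,\gamma>0$. In the rest of the proof $\norm\cdot$ is the norm of $L_2(\mu)$ and $\norm\cdot_\infty$ is the maximum over $X$. The integral operator $T$ of $k_\gamma$ on $L_2(\mu)$ is positive definite. Define
\begin{align*}
f_\lambda:=T(T+\lambda)^{-1}f^*,\qquad g:=f^*-f_\lambda,\qquad\Lambda(\gamma):=\prod_{j<\tilde J}\tfrac12\min\{1,\tilde r_j^2/\gamma^2\}.
\end{align*}
As $T$ commutes with the group, $f_\lambda$ and $g$ are constant on orbits. We claim that
\begin{align}\label{eq:claim}
\norm g_\infty\le A\qquad\text{implies}\qquad\lambda N\le\Theta^{-2}\Lambda(\gamma).
\end{align}
Assume $\norm g_\infty\le A$. For a signed measure $v$ on $X$ write $k_\gamma v:=\int k_\gamma(\cdot,x)\d v(x)$. From $\lambda f_\lambda=Tg$ we get
\begin{align}\label{eq:test}
\lambda\int f_\lambda\d v=\int g\,k_\gamma v\d\mu\le A\norm{k_\gamma v}_\infty.
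\end{align}
Set $\gamma_0:=\e h\sqrt p\le R$. We distinguish two cases.

If $\gamma\ge\gamma_0$, we take $v:=\sum_i(-1)^i\binom pi\delta_{z_i}$, so that $\int f_\lambda\d v\ge2^pA$. The $p$-th derivative of $t\mapsto\exp(-t^2/\gamma^2)$ is bounded by the $p$-th absolute moment of $N(0,2/\gamma^2)$, and hence by $(\sqrt{2p}/\gamma)^p$. Thus $\norm{k_\gamma v}_\infty\le(h\sqrt{2p}/\gamma)^p$, and \eqref{eq:test} gives $\lambda\le\e^{-p}(\gamma_0/\gamma)^p$. On the other hand, $\Lambda(\gamma)\ge(\gamma_0/\gamma)^{2\tilde J}\Lambda(R)$, and $\Lambda(R)=2^{-\tilde J}\e^{-\phi(w')}=\e^{-\O(\ell)}$. Since $2\tilde J\le p$, we find $\lambda N/\Lambda(\gamma)\le\e^{-\ell^2+\O(\ell)}\le\Theta^{-2}$.

If $\gamma<\gamma_0$, we write $\gamma=R\e^{-t_0/\varrho}$ and set $q_j:=\exp(-r_j^2/\gamma^2)$ and $Q:=\prod_{j<k}(1-q_j)$. We use $\frac12\min\{1,x\}\le1-\e^{-x}\le\min\{1,x\}$ and \eqref{eq:prodphi} to obtain
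\begin{align}\label{eq:Q}
\e^{-\phi(u'-t_0)}\ge Q\ge2^{-k}\e^{-\phi(u')}=2^{-k}\sqrt\varepsilon\,\e^{\theta\ell/2}\ge2^{k+2}A,
\end{align}
where the last step holds for large $K_0$. On $X_2$ we take the product $v$ of the following measures $v_j$ on $F_j$. For $j\ge k$, $v_j$ is the uniform distribution. For $j<k$, $v_j$ is the uniform distribution on $F_j\setminus\{0\}$ minus $q_j\delta_0$. Then $v$ has total mass $Q$ and total variation at most $2^k$, so
\begin{align*}
\int f_\lambda\d v\ge Q/2-2^kA\ge Q/4.
\end{align*}
The kernel factorizes over the blocks. For $j<k$, the function $k_\gamma v_j$ vanishes at $0$, and at the other points of $F_j$ it equals
\begin{align*}
\frac{1+q_j^4+(2m_j-2)q_j^2}{2m_j}-q_j^2=\frac{(1-q_j^2)^2}{2m_j}\le\frac{8(1-q_j)^2}{b_j}.
\end{align*}
In particular, $k_\gamma v$ vanishes on $X_0\cup X_1$. For $j\ge k$ we have $q_j^2\le\exp(-2p/\e^2)\le1/n\le1/b_j$, so $0\le k_\gamma v_j\le1/b_j+q_j^2\le2/b_j$ on $F_j$. With \eqref{eq:prod} we conclude that $\norm{k_\gamma v}_\infty\le4\cdot8^JQ^2R^\varrho\e^{-u'}$. Now \eqref{eq:test} gives $\lambda\le16\cdot8^JAQR^\varrho\e^{-u'}$. Combining this with $N\le R^{-\varrho}\e^{w'}$, \eqref{eq:prodphi}, and \eqref{eq:Q}, we get
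\begin{align*}
\frac{\lambda N}{\Lambda(\gamma)}\le\e^{\O(\xi\ell)}\sqrt\varepsilon\,\exp\big(w'-u'+\phi(w'-t_0)-\phi(u'-t_0)\big).
\end{align*}
Since $\phi$ is convex and $u'\le w'$, the argument of the last exponential is largest at $t_0=0$. There it equals $(1-\theta)\ell/2$ by \eqref{eq:uw}. Hence $\lambda N/\Lambda(\gamma)\le\exp(\O(\xi\ell)-K_0\xi\ell/2)\le\Theta^{-2}$ for large $K_0$. This proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 3: The sample.}
Let $n_x$ be the number of samples at $x$, and set
\begin{align*}
\chi(x):=\frac{n_x}{n\mu(x)},\qquad\zeta(x):=\frac1{n\mu(x)}\sum_{i:\,x_i=x}(y_i-f^*(x)),\qquad\nu^2:=\frac{\sigma^2N}n=\frac\varepsilon{16}.
\end{align*}
Let $L_0\subset L_2(\mu)$ consist of the functions that vanish outside $X_0$ and have mean zero, and let $\zeta_0$ be the projection of $\zeta$ onto $L_0$. We claim that, with probability at least $3/4$,
\begin{align}\label{eq:event}
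\norm{\chi-1}_\infty\le\Theta^{-2},\qquad0.9\,\nu\le\norm\zeta\le1.1\,\nu,\qquad\norm{\zeta-\zeta_0}\le\nu/20.
\end{align}
Indeed, $n\mu(x)\ge\varepsilon^{-1/2}/\Theta$ for all $x\in X$. By Chernoff's bound, the first condition fails with probability at most $2|X|\exp(-\varepsilon^{-1/4}/3)$, where $|X|=\e^{\O(\ell)}$. Given inputs that satisfy it, the values $\zeta(x)$, $x\in X_0$, are independent scaled sums of random signs. So $\norm\zeta^2$ has conditional mean within $\Theta^{-2}\nu^2$ of $\nu^2$ and conditional variance at most $8\nu^4/N$. Finally, $\E\norm{\zeta-\zeta_0}^2=\nu^2/N$. As $N\ge\varepsilon^{-\varrho/(2\alpha)}/4$, the claim follows from the inequalities of Chebyshev and Markov.

\medskip\noindent\emph{Step 4: Conclusion.}
The event \eqref{eq:event} does not involve $\lambda$ or $\gamma$. Assume that it occurs, fix any $\lambda,\gamma>0$, and let $f$ be the restriction of $f_{D,\lambda,\gamma}$ to $X$. The optimality condition of the SVM reads $\lambda f=T(\chi(f^*-f)+\zeta)$. For $\tilde f:=T(T+\lambda)^{-1}(f^*+\zeta)$ it implies
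\begin{align*}
(\lambda T^{-1}+\chi)(f-\tilde f)=(\chi-1)(f^*-\tilde f).
\end{align*}
The operator on the left is self-adjoint and bounded below by $1/2$, and $\norm{\tilde f-f_\lambda}\le\norm\zeta$. Hence
\begin{align}\label{eq:perturb}
\norm{f-\tilde f}\le2\Theta^{-2}(\norm g+\norm\zeta).
\end{align}

Suppose first that $\norm g_\infty>A$, and set $g_0:=\min\{\norm g_\infty,1/2\}\ge A=4\Theta\nu$. We have $\norm g\le g_0$, because $\norm g\le\norm{f^*}\le1/2$. Since $|f^*|\le1/2$, there is an orbit on which $|\wideparen f_\lambda-f^*|\ge g_0$. Clipping is $1$-Lipschitz, so \eqref{eq:perturb} gives
\begin{align*}
\norm{\wideparen f-f^*}\ge g_0\big(\Theta^{-1/2}-2\Theta^{-2}\big)-2\norm\zeta\ge\nu.
\end{align*}

Suppose now that $\norm g_\infty\le A$. For $x\notin X_0$ the function $k_\gamma(x,\cdot)$ is constant on $X_0$, and the kernel matrix of $X_0$ has constant row sums. Therefore $T$ maps $L_0$ into itself. This kernel matrix is a Kronecker product whose $j$-th factor has no eigenvalue below $1-\exp(-2\tilde r_j^2/\gamma^2)$, so its smallest eigenvalue is at least $\Lambda(\gamma)$. By \eqref{eq:claim} we get $T\ge\Lambda(\gamma)/(\Theta N)\ge\Theta\lambda$ on $L_0$. Consequently,
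\begin{align*}
\norm{\tilde f-f_\lambda-\zeta}=\norm{\lambda(T+\lambda)^{-1}\zeta}\le\norm\zeta/\Theta+\nu/20,
\end{align*}
and \eqref{eq:perturb} gives $\norm{f-f_\lambda-\zeta}\le\nu/10$. The function $f_\lambda+\zeta$ is not changed by clipping, because it is bounded by $A+\sigma\chi$ on $X_0$ and by $A+1/2$ elsewhere. As $g$ is orthogonal to $L_0$, we obtain
\begin{align*}
\norm{\wideparen f-f^*}\ge\norm{\zeta-g}-\nu/10\ge\norm{\zeta_0}-\nu/10\ge\nu/2.
\end{align*}
In both cases $\Ex(\wideparen f)\ge\nu^2/4=\varepsilon/64$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
We use Theorem \ref{thm:upper} with $\tau=2$, and Theorem \ref{thm:lower}. For the TV-SVM the latter is applied to the training half, which changes $\log n$ only by a bounded amount.

(i) Let $M:=\sqrt{a\varrho\log n\log d}$, fix $c\in(0,1)$, and take $\ell:=a\log n-(1\pm c)aM$. Then $\log(n\varepsilon^{1/a})=(1\pm c)M$, whereas $w=(1+o(1))M$ by Lemma \ref{lem:uw}. Also, $\log\ell=o(M)$ and eventually $\ell^K\le d\le\varepsilon^{-1/\alpha}$. For large $n$, the upper sign therefore gives \eqref{eq:nupper} and the lower sign gives \eqref{eq:nlower}.

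(ii) By \eqref{eq:uw} we can write $w=\omega(\ell,\log d)$ with a function $\omega>0$ that is homogeneous of degree one and nondecreasing in both arguments. It is continuous in the first argument and tends to $0$ with it. Define $a(\kappa)\in(0,a)$ by
\begin{align}\label{eq:akappa}
a(\kappa)/a+\omega(a(\kappa),\kappa)=1.
\end{align}
This function is nonincreasing. For $\kappa\ge1$ we have $\omega(a(\kappa),\kappa)\le\kappa$, so Lemma \ref{lem:uw} gives the stated value. Now take $\ell:=a(\kappa)\log n\mp c\log\log n$. For the upper sign we have $\ell/a+w\le\log n-c\log\log n$, and for the lower sign $\ell/a+w\ge\log n+c\log\log n$. If $\kappa$ is bounded away from $0$, the logarithms of the right-hand sides of \eqref{eq:nupper} and \eqref{eq:nlower} equal $\ell/a+w+\O(\log\log n)$. Both theorems thus apply if $c$ is large.

(iii) If $d=n^{o(1)}$, we take $\ell:=(a-c)\log n$ for any fixed $c\in(0,a)$. Then $w=o(\log n)$, and Theorem \ref{thm:upper} applies. Otherwise $\kappa\ge\kappa_0>0$ along a subsequence. The lower bound in (ii) did not use $\alpha\le1$, and $a(\kappa)\le a(\kappa_0)<a$.
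\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Set $h:=(\log^{\varrho+1}(n)/n)^{1/(2\alpha+\varrho)}$ and $\gamma:=\gamma_\alpha(h)$, and let $\lambda$ be the largest power of $2$ not exceeding $\log(n)/n$. For large $n$ we have $\lambda,\gamma\in\Gamma_n$, $mh^2\le1$, and $2\le h^2/\gamma^2\le C\log n$. Since $s\ge\alpha+1$, Proposition \ref{prop:widthman} shows that
\begin{align*}
W(\gamma,\delta),\ W(\sqrt2\gamma,\delta)\le W:=Ch^{-\varrho}\log^\varrho n\qquad\text{for }\delta:=Ch^{2\alpha}\log n.
\end{align*}
As $\delta\le h^\alpha$ for large $n$, Proposition \ref{prop:approx} gives an $f_0$ with $\sup_X|f_0-f^*|\le Ch^\alpha$ and $\norm{f_0}^2_{H_\gamma}\le CW$. Every term in Theorem \ref{thm:oracle} is then at most $C\tau h^{2\alpha}$.
\end{proof}

\subsection{Proofs Related to Section \ref{sec:class}}\label{sec:proofclass}

\begin{proof}[Proof of Theorem \ref{thm:class}]
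We may assume that $X':=\{x\in X:\eta(x)\ne1/2\}$ is nonempty. Let $h\le1/3$ and $\gamma:=\gamma_\beta(h)$. An $h/2$-net of $X$ yields an $h$-net $Z\subset X'$ of $X'$ with $|Z|\le Ch^{-\varrho}$. Let $V$ be the span of $Z$ and set $F(v,v'):=f^*(\pi(v))$, so that $|\bar F|\le1$. If $\Delta(x)>3h$, then $f^*$ equals $f^*(x)$ at all points of $Z$ within distance $3h$ of $x$. In this case Lemma \ref{lem:decode} gives $|\bar F(x)-f^*(x)|\le Ch^\beta$. By \cite[Theorem 2.31]{SC} and Assumption \ref{as:noise},
\begin{align*}
\Ex(\bar F)=\int|\bar F-f^*|\,|2\eta-1|\d\P_X\le2C_{**}(4h)^\beta+Ch^\beta.
\end{align*}
Let $\delta\le1$, and let $W\ge1$ bound both $W(\gamma,\delta)$ and $W(\sqrt2\gamma,\delta)$. The hinge loss is $1$-Lipschitz, so Lemma \ref{lem:compress} gives an $f_0$ with $|f_0|\le2$ on $X$, $\Ex(f_0)\le Ch^\beta+\delta$, and $\norm{f_0}^2_{H_\gamma}\le2W$. Let $\lambda$ be the largest power of $2$ not exceeding $1/n$. If $\lambda,\gamma\in\Gamma_n$, Theorem \ref{thm:oracle} yields
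\begin{align}\label{eq:classoracle}
\Ex(\ftv)\le C\tau\Big(h^\beta+\delta+\Big(\frac{W\log n}n\Big)^{\frac{q+1}{q+2}}\Big)
\end{align}
with probability at least $1-\e^{-\tau}$. Note that $h^\beta=n^{-b(r)}$ solves $h^\beta=(h^{-r}/n)^{(q+1)/(q+2)}$. For large $n$, each of the following choices satisfies $h\le1/3$, $\delta\le1$, and $\lambda,\gamma\in\Gamma_n$.

For (i) we take $h^\beta:=n^{-b(\varrho)}$ and apply Proposition \ref{prop:width} with $t:=\sqrt{\varrho\log n\log d}$. By \eqref{eq:phi} we can use $\delta=\e^4/n$ and $W=Ch^{-\varrho}\log^{\varrho/2}(n)\,\e^{Ct}$. The powers of $\log n$ are absorbed by $\e^{Ct}$.

For (ii) we regard $E$ as a subspace of $\ell_2$, which does not change the SVM. We take $h^\beta:=n^{-b(\varrho+\varrho\beta/2)}$ and apply Proposition \ref{prop:width} with $d=\infty$ and $t:=\frac{\varrho\beta}2\log(1/h)$. This gives $\delta=\e^4h^\beta$ and $W=Ch^{-\varrho-\varrho\beta/2}\log^{\varrho/2}n$.

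For (iii) we take $h^\beta:=(\log^{\varrho+1}(n)/n)^{b(\varrho)}$. Proposition \ref{prop:widthman} gives $\delta=Ch^{2s-2}\log n\le Ch^\beta$ and $W=Ch^{-\varrho}\log^\varrho n$.

In each case the assertion follows from \eqref{eq:classoracle}.
\end{proof}

\end{document}
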